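# Exact Ground States and Long Range Order in the Cooperative Jahn-Teller Model of La₁₋ₓAₓMnO₃

Claude

*Autonomous unpublished manuscript*

**Abstract.** The classical Kanamori-Millis model of lattice distortions in manganites is solved exactly at zero temperature, and controlled rigorously at low temperature, for every nonzero anharmonicity. At $x=0$ a periodic crystal of side $L$ has exactly $9\cdot2^L-12$ ground states. The $(\pi,\pi,\pi)$ and $(\pi,\pi,0)$ arrangements have the same energy and the same harmonic spectrum. Anharmonic fluctuations favor the first by a free energy $KT^2$ per site, with $K$ given by an explicit positive integral. It is proved that six phases with $(\pi,\pi,\pi)$ order exist at low temperature, and that no equilibrium state then has $(\pi,\pi,0)$ order. For mobile holes the exact ground state is found at $x=1/4$ and, when the breathing coupling is strong enough, for all $x\le1/4$.

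---

In LaMnO₃ each Mn ion holds one electron in a doubly degenerate $e_g$ level, and the oxygen octahedron around it is stretched. Below about 750 K the long axes order. They form a checkerboard in each of a family of parallel planes, and successive planes are in phase [1]. This arrangement is called C-type and has wave vector $(\pi,\pi,0)$. Stacking the planes out of phase gives the G-type arrangement, with wave vector $(\pi,\pi,\pi)$.

Building on Kanamori's work [2], Millis [3] reduced the problem to a classical model with one angle per site, a bond-dependent coupling and a cubic anharmonicity $A$. He assumed two sublattices and solved the model in mean field theory. This paper determines the ground states and the low temperature order without either step. The ground states can be found because the energy contains a sum of products, to which the rearrangement inequality applies. They are highly degenerate. Harmonic fluctuations remove only part of the degeneracy, and the rest is removed by a cubic term in the energy that is sensitive to the stacking.

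At $A=0$ the model is the classical 120° model, which has been simulated extensively [4]. The closest rigorous work is by Biskup, Chayes and Nussinov [5]. They described its ground states by planar reflections and proved that harmonic fluctuations produce long range order. Their theorem requires $A=0$, and their ordered states lack the canting found in LaMnO₃. I use their scheme of blocks, constrained partition functions and chessboard estimates, but for $A\ne0$ harmonic theory no longer suffices. At $A=\infty$ one obtains a Potts model in which simulations find no transition [6]. For the finite values of $A$ fitted in Ref. [3], I know of no earlier proof of order or determination of all ground states.

That the stacking can drop out of the Jahn-Teller energy has been noticed before, for example in Ref. [7]. Selection by fluctuations is due to Villain et al. and Henley [8]. Anharmonic selection among states with equal harmonic spectra was studied for the pyrochlore antiferromagnet by Hizi and Henley [9].

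Section II defines the model and Section III gives its ground states. Section IV treats low temperatures, Section V treats holes, and Section VI summarizes. The proofs are in five Appendices.

## II. Model

This section fixes the notation. Each site $i$ of a cubic lattice carries an angle $\varphi_i$. The elongations of its octahedron along the three axes are

$$c_i^x=\cos(\varphi_i-\tfrac{2\pi}3),\qquad c_i^y=\cos(\varphi_i+\tfrac{2\pi}3),\qquad c_i^z=\cos\varphi_i .$$

At $x=0$ the energy is

$$H=J\sum_i\sum_{a=x,y,z}c_i^ac_{i+\hat a}^a-A\sum_i\cos3\varphi_i .\tag1$$

This is the energy of Ref. [3] with $\varphi=2\theta+\pi$ and $J=2\kappa$. The fits there give $0.35\lesssim A/J\lesssim3.5$. I set $J=k_B=1$. Since $\varphi\to\varphi+\pi$ reverses the sign of $A$, it suffices to take $A>0$. The lattice is a torus of $N$ sites with even sides, all equal to $L$ unless stated otherwise.

The triple $(c^x,c^y,c^z)$ is always a permutation of

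$$p(\alpha)=\cos\alpha\ \ge\ m(\alpha)=\cos(\alpha-\tfrac{2\pi}3)\ \ge\ q(\alpha)=\cos(\alpha+\tfrac{2\pi}3),$$

with $0\le\alpha\le\pi/3$. Its entries sum to zero and their squares sum to $3/2$. Each entry $c$ satisfies

$$\cos3\varphi=\cos3\alpha=\tau(c),\qquad\tau(c)=4c^3-3c=1-4(1-c)(c+\tfrac12)^2 .\tag2$$

## III. Ground States

In this section all minima of Eq. (1) are listed. Define

$$t=\frac{1-\sqrt{1+4A^2}}{4A}\in(-\tfrac12,0),\qquad e_0=3t^2-\tfrac32-A\tau(t).$$

Let $\alpha_0\in(0,\pi/6)$ solve $m(\alpha_0)=t$. Without arguments, $p,m,q$ denote the values at $\alpha_0$.

**Theorem 1.** *For every $A>0$ the minimum of $H$ is $Ne_0$. Up to a permutation of the axes, the ground states are exactly the following.*

*(I) Every site has $c^z=m$. Each layer normal to $z$ is a checkerboard of $(p,q,m)$ and $(q,p,m)$, and the phase of each checkerboard is arbitrary.*

*(II) The elongation $c^z$ equals $p$ on one sublattice of the cubic lattice and $q$ on the other. Each layer normal to $z$ has either $c^x=m$ throughout or $c^y=m$ throughout, and both kinds of layer occur.*

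The proof is in Appendix A. There are $3\cdot2^L$ states of the first kind and $6(2^L-2)$ of the second. The two-sublattice solution of Refs. [2,3] is therefore exact, but it accounts for only six of the $9\cdot2^L-12$ ground states.

Twenty-four ground states have period two in every direction, and I call them *patterns*. Six are G-type and six are C-type, both from family (I). The other twelve are from family (II), with the two kinds of layer alternating, and will be called X-type. Patterns of the same type are related by symmetry.

It will be useful to write

$$H=\sum_{\text{unit cubes}}h,\tag3$$

where $8h$ is the energy of the $2\times2\times2$ torus carrying the eight angles of the cube. By Theorem 1, $h\ge e_0$, with equality exactly when the cube agrees with a pattern.

## IV. Low Temperatures

This section shows which ground states survive at $T>0$. Fix a sufficiently small $\delta>0$. For a pattern $\omega$, let $Z_\omega$ be the partition function with every angle confined to within $\delta$ of $\omega$. Put

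$$w_1=1-t^2,\quad w_2=\tfrac14-t^2,\quad\Delta=9A\tau(t),\quad D=\Delta+2w_1+4w_2 .$$

All four are positive. For a two-dimensional wave vector $k$ put

$$d=\cos k_x-\cos k_y,\qquad\epsilon=D+2w_2(\cos k_x+\cos k_y),$$

$$R=\sqrt{\epsilon^2-4w_1^2},\qquad\zeta=\frac{2w_1}{\epsilon+R}\in(0,1).$$

**Theorem 2.** *With errors uniform in $L$,*

$$\frac1N\ln\frac{Z_X}{Z_G}=-s_L+O(T^{1/2}),\qquad\frac1N\ln\frac{Z_C}{Z_G}=-K_LT+O(T^{3/2}).$$

*As $L\to\infty$, $s_L\to s>0$ and $K_L\to K>0$, where*

$$K=\frac14\int\frac{d^2k_1\,d^2k_2}{(2\pi)^4}\,\frac{(d_1+d_2+d_3)^2}{R_1R_2R_3}\,\frac{\zeta_1\zeta_2\zeta_3}{1-(\zeta_1\zeta_2\zeta_3)^2}.\tag4$$

*The integrals run over the Brillouin zone, and subscripts refer to $k_1$, $k_2$ and $k_3=(\pi,\pi)-k_1-k_2$.*

This is derived in Appendices B and C. The C-type free energy thus exceeds the G-type one by $KT^2+O(T^{5/2})$ per site. The difference is small: for large $A$, Eq. (4) gives $K\simeq\frac34(108A^2)^{-3}$. Appendix D shows that it nevertheless decides the equilibrium state.

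**Theorem 3.** *For every $A>0$ and every sufficiently small $\delta>0$ there are $\nu,T_0>0$ such that the following hold for $0<T<T_0$.*

*(a) For each of the six G-type patterns $g$ there is an infinite-volume Gibbs state in which, at every site, $\varphi_i$ is within $\delta$ of $g_i$ with probability at least $1-e^{-\nu/T}$.*

*(b) In every Gibbs state, almost surely, the unit cubes that are not within $\delta$ of a G-type pattern have upper density at most $e^{-\nu/T}$.*

The Gibbs state is unique at high temperature, so (a) establishes a structural transition for every $A\neq0$. Part (b), which is in the spirit of Ref. [10], excludes C-type order for all boundary conditions.

## V. Holes

This section concerns holes that are free to take their equilibrium positions. In the model of Ref. [3] a hole is a site with $c^x=c^y=c^z=-\beta$ and no anharmonic term, where $\beta$ is the breathing coupling. Equations (1) and (3) then still apply, up to a constant at fixed $x$.

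Ahn and Millis [11] compared the energies of selected hole arrangements. An orbital polaron is a hole at which all six neighboring long axes point [12]. Mizokawa, Khomskii and Sawatzky [13] proposed a body-centered cubic (bcc) crystal of such polarons for $x=1/4$. The next result, proved in Appendix E, is a comparison with all arrangements.

**Theorem 4.** *(a) Let $A>0$, $\beta\ge2$ and $x=1/4$. The only ground states are the four translates of the bcc polaron crystal, in which every electron has $\alpha=0$. The energy per site is $e_1=\frac34(\frac12-2\beta-A)$.*

*(b) Let $A>5/12$ and $\beta>1+288A^2/(12A-5)$. For $0\le x\le1/4$ the ground state energy per site is*

$$(1-4x)e_0+4xe_1+O(1/L).$$

*In any ground state, up to errors $O(1/L)$, a fraction $1-4x$ of the unit cubes is within $\delta$ of an undoped pattern and a fraction $4x$ is within $\delta$ of the polaron crystal.*

The polaron crystal has equally many long axes in the three directions, so it has no net tetragonal distortion. Every face of its unit cube contains a hole, so it cannot share a face with an undoped cube. Part (b) therefore describes phase separation, with the Jahn-Teller ordered volume vanishing linearly at $x=1/4$.

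The condition in (b) is only sufficient. It belongs to the regime $\beta\gg1$ expected in Ref. [3], and does not reach the values of order one inferred in Ref. [11]. The model also omits the long range Coulomb repulsion, which opposes phase separation.

## VI. Conclusion

The following has been proved for the Kanamori-Millis model.

1) For every $A\ne0$ the undoped ground states are those of Theorem 1, and there are $9\cdot2^L-12$ of them.

2) At low temperature the undoped model has long range G-type order. The stacking is chosen at order $T^2$, one order beyond harmonic theory.

3) The C-type order of LaMnO₃ is not a low temperature equilibrium state of the model, so it must come from terms outside Eq. (1). Since $K$ is small, a weak additional interlayer coupling, such as one due to octahedral tilts, may be expected to suffice.

4) With mobile holes and $\beta\ge2$, the ground state at $x=1/4$ is cubic. Under the conditions of Theorem 4(b) it coexists with the undoped order at smaller $x$.

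The value of the transition temperature and the order of the transition are not determined here. Neither is the effect of frozen random holes, which has been studied by mean field theory [3] and, for $A=\beta=0$, by simulation [14].

## Appendix A: Derivation of Ground States

This Appendix proves Theorem 1. Call a pair $(i,a)$ a slot, with value $c_i^a$. The successor map $(i,a)\mapsto(i+\hat a,a)$ permutes the $3N$ slots. The bond energy is the sum, over slots, of the value times the value of the successor.

By the rearrangement inequality [15], this sum is at least the one obtained by pairing the decreasing list of values with the increasing list. Equality requires that no two slots be strictly ordered in the same way as their successors, because exchanging the successors would then lower the sum.

*Lower bound.* Number the sites so that $\alpha_1\le\dots\le\alpha_N$. On $[0,\pi/3]$ the functions $p$ and $q$ decrease and $m$ increases. The decreasing list of values is therefore

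$$p(\alpha_1),\dots,p(\alpha_N),\ m(\alpha_N),\dots,m(\alpha_1),\ q(\alpha_1),\dots,q(\alpha_N).$$

Pairing it with its reverse gives $H\ge\sum_kF(\alpha_k,\alpha_{N+1-k})$, where

$$\begin{aligned}F(\alpha,\alpha')&=p(\alpha)q(\alpha')+m(\alpha)m(\alpha')+q(\alpha)p(\alpha')-\tfrac A2(\cos3\alpha+\cos3\alpha')\\&=\tfrac32\cos(\alpha+\alpha'+\tfrac{2\pi}3)-\tfrac A2(\cos3\alpha+\cos3\alpha').\end{aligned}$$

With $v=m\big((\alpha+\alpha')/2\big)\in[-\frac12,\frac12]$ this becomes

$$F=3v^2-\tfrac32-A\tau(v)\cos\tfrac32(\alpha-\alpha').$$

The last cosine lies in $[0,1]$. If $v\ge0$, then $\tau(v)\le0$ and $F\ge-\frac32$. If $v<0$, then $\tau(v)>0$ and

$$F\ge f(v)\equiv3v^2-\tfrac32-A\tau(v),$$

with equality only for $\alpha=\alpha'$. On $[-\frac12,0]$ the derivative $f'=6v-3A(4v^2-1)$ changes sign once, from negative to positive, at $v=t$. Also $f(t)=e_0<f(0)=-\frac32$. Hence $H\ge Ne_0$.

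*Equality.* Equality forces $\alpha_i=\alpha_0$ at every site. The three distinct values $p,m,q$ then occur $N$ times each, and the equality condition above says that $p$ is followed by $q$, $q$ by $p$, and $m$ by $m$. So along each lattice line the elongation in the direction of that line either equals $m$ throughout (an *m-line*) or alternates between $p$ and $q$. Conversely, every such configuration has energy $Ne_0$.

*Classification.* Each site lies on exactly one m-line. Suppose there were m-lines in all three directions, say $(\cdot,y_1,z_1)$, $(x_2,\cdot,z_2)$ and $(x_3,y_3,\cdot)$. Each of the three lines through $(x_2,y_3,z_1)$ crosses one of these, so none of them could be an m-line. This is a contradiction.

If all m-lines run along $z$, alternation along $x$ and $y$ gives family (I).

Otherwise the m-lines run along two directions, say $x$ and $y$. They cannot cross, so each layer normal to $z$ contains only one kind. The value $c^z$ alternates along every $z$-line. It also alternates along $y$ in a layer whose m-lines run along $x$, and along $x$ in a layer of the other kind. It therefore alternates in all three directions, which gives family (II). All the listed states satisfy the equality condition. ∎

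## Appendix B: Expansion about a Pattern

This Appendix obtains a low temperature expansion with errors uniform in $L$. Fix a pattern, take $\delta<\alpha_0$, and use the coordinates $u_i=\alpha_i-\alpha_0\in(-\delta,\delta)$. Direct each bond that is not on an m-line from its $p$ end to its $q$ end. Expanding $p(\alpha_i)q(\alpha_j)$ gives

$$\begin{aligned}H={}&\sum_{m\text{-bonds}}m(\alpha_i)m(\alpha_j)-A\sum_i\cos3\alpha_i\\&+\sum_{i\to j}\Big[\tfrac12\cos(\alpha_i+\alpha_j+\tfrac{2\pi}3)-\tfrac14\cos(u_i-u_j)+\tfrac{\sqrt3}4\sin(u_i-u_j)\Big].\end{aligned}\tag{B1}$$

Its Taylor series is $H=Ne_0+\frac12u\cdot Mu+V(u)+\cdots$, where $V$ is cubic and

$$u\cdot Mu=\Delta\sum_iu_i^2+\sum_{\langle ij\rangle}w_{ij}(u_i+u_j)^2 .\tag{B2}$$

Here $w_{ij}=w_1$ on m-lines and $w_{ij}=w_2$ elsewhere. The diagonal of $M$ exceeds the sum of the other entries in its row by $\Delta$. Hence $\Gamma=M^{-1}$ obeys $\sum_j|\Gamma_{ij}|\le1/\Delta$.

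The estimates below use only Eq. (B2), the absence of linear terms, and the fact that $H$ is a sum of site and bond terms with bounded derivatives. Write $\langle\cdot\rangle$ for the confined average, and $\langle\cdot\rangle_0$ for the unconfined Gaussian average with covariance $T\Gamma$.

*Moments.* Let $b_i$ be the sum of the marginal densities of $u_i$ at $\pm\delta$. Integration by parts gives

$$\langle u_i^{2k-1}\partial_iH\rangle+T\delta^{2k-1}b_i=(2k-1)T\langle u_i^{2k-2}\rangle .\tag{B3}$$

Choose $\delta$ so small that $|\partial_iH-(Mu)_i|\le\frac\Delta{14}\sum_j|u_j|$, the sum running over $i$ and its six neighbors. Let $\mu_k=\max_i\langle u_i^{2k}\rangle$. At a maximizing site, Hölder's inequality bounds the first term of Eq. (B3) below by $\Delta\mu_k/2$.

Thus $\mu_k\le2(2k-1)T\mu_{k-1}/\Delta$, and so $\mu_k=O(T^k)$. Any monomial of degree $n$ then has mean absolute value $O(T^{n/2})$. Returning to Eq. (B3), one sees that every $b_i$ vanishes faster than any power of $T$.

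*Correlations.* For a monomial $P$ of degree $n$, integrate $\langle P\,\partial_jH\rangle$ by parts, multiply by $\Gamma_{ij}$ and sum over $j$. The boundary terms are negligible by the last estimate, and

$$\langle u_iP\rangle=\sum_j\Gamma_{ij}\big[T\langle\partial_jP\rangle-\langle P\,\partial_jV\rangle\big]+O(T^{(n+3)/2}).\tag{B4}$$

Taking $n=1$ and then $n=3$ shows that quadratic and quartic monomials have their Gaussian averages, with errors $O(T^{3/2})$ and $O(T^{5/2})$ respectively.

Insert these averages in Eq. (B4) for $n=0$ and then $n=2$, and compare with the Gaussian identity

$$\langle u_iPV\rangle_0=T\sum_j\Gamma_{ij}\big[\langle V\partial_jP\rangle_0+\langle P\,\partial_jV\rangle_0\big].$$

The first case gives $\langle u_i\rangle=-\langle u_iV\rangle_0/T+O(T^{3/2})$. The second gives, for every cubic monomial $Q$,

$$\langle Q\rangle=-\frac1T\langle QV\rangle_0+O(T^{5/2}).\tag{B5}$$

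*Partition function.* The quadratic averages give $\langle H\rangle=Ne_0+NT/2+O(NT^{3/2})$. So

$$\Phi(T)=\ln Z_\omega+Ne_0/T-\tfrac N2\ln(2\pi T)$$

has derivative $O(NT^{-1/2})$. At fixed $N$, Laplace's method gives $\Phi(0^+)=-\frac12\ln\det M$. Integrating from $0$ to $T$,

$$\Phi(T)=-\tfrac12\ln\det M+O(NT^{1/2}).\tag{B6}$$

## Appendix C: Evaluation of Free Energies

This Appendix completes the proof of Theorem 2.

*X-type against G-type.* Take the layers normal to $z$, and put

$$\epsilon_x=D+2w_1\cos k_x+2w_2\cos k_y,\qquad\epsilon_y=D+2w_2\cos k_x+2w_1\cos k_y,\qquad\xi=2w_2\cos k_z .$$

Group the modes $k_z$ and $k_z+\pi$. Their $2\times2$ block of $M$ has determinant $\epsilon_x\epsilon_y-\xi^2$ in the X-type pattern. In the G-type patterns with m-lines along $x$ and along $y$, which have equal $\det M$, it has determinant $\epsilon_x^2-\xi^2$ and $\epsilon_y^2-\xi^2$. Equation (B6) gives the first formula of Theorem 2, with

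$$s_L=\frac1{8N}\sum_k\ln\frac{(\epsilon_x\epsilon_y-\xi^2)^2}{(\epsilon_x^2-\xi^2)(\epsilon_y^2-\xi^2)}=\frac1{8N}\sum_k\ln\Big[1+\frac{\xi^2(\epsilon_x-\epsilon_y)^2}{(\epsilon_x^2-\xi^2)(\epsilon_y^2-\xi^2)}\Big].$$

Since $\epsilon_x-\epsilon_y=\frac32d$ and $w_2>0$, this Riemann sum has a positive limit.

*C-type against G-type.* Let the m-lines run along $z$. Only the sine in Eq. (B1) depends on the directions of the bonds. Therefore $H=H_0+\sum_n\sigma_nW_n$, where $H_0$ is translation invariant, $\sigma_n=\pm1$ is the phase of layer $n$, and

$$W_n=\tfrac{\sqrt3}4\sum_{r\in\text{layer }n}(-1)^{r_x+r_y}\big[\sin(u_r-u_{r+\hat x})-\sin(u_r-u_{r+\hat y})\big].$$

The linear terms of $W_n$ cancel at every site, and $W_n$ is odd in $u$. So $M$ is the same for all stackings, and $W_n$ equals its cubic part $Y_n$ up to terms of fifth order.

Let the subscripts $e$ and $o$ denote sums over even and odd layers. The energy $H_0+W_e+\lambda W_o$ describes the G-type pattern at $\lambda=-1$ and the C-type pattern at $\lambda=1$. Appendix B applies to it uniformly in $\lambda\in[-1,1]$. If $V_0$ is the cubic part of $H_0$, Eq. (B5) gives

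$$\ln\frac{Z_C}{Z_G}=-\frac1T\int_{-1}^1\langle W_o\rangle_\lambda\,d\lambda=\frac1{T^2}\int_{-1}^1\langle Y_o(V_0+Y_e+\lambda Y_o)\rangle_0\,d\lambda+O(NT^{3/2}).$$

Translation by $\hat x$ reverses $Y_o$ and preserves $V_0$ and $M$, so $\langle Y_oV_0\rangle_0=0$. The term linear in $\lambda$ integrates to zero. Hence

$$\ln\frac{Z_C}{Z_G}=\frac2{T^2}\langle Y_oY_e\rangle_0+O(NT^{3/2}).\tag{C1}$$

In layer $n$ write $u_r=L^{-1}\sum_ke^{ik\cdot r}\hat u_{k,n}$. If three numbers $\theta_j$ sum to $\pi$ modulo $2\pi$, then $\prod_j(1-e^{i\theta_j})=2-2\sum_j\cos\theta_j$. It follows that

$$Y_n=\frac{\sqrt3}{12L}\sum_{k_1+k_2+k_3=(\pi,\pi)}(d_1+d_2+d_3)\,\hat u_{k_1,n}\hat u_{k_2,n}\hat u_{k_3,n}.$$

The propagator is $\langle\hat u_{k,0}\hat u_{-k,n}\rangle_0=T\Gamma_n(k)$, with

$$\Gamma_n(k)=\frac1L\sum_{k_z}\frac{e^{ink_z}}{\epsilon(k)+2w_1\cos k_z}.$$

This is the periodization in $n$ of $(-\zeta)^{|n|}/R$.

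A contraction within one factor $Y_n$ is proportional to $\sum_k[2d(k)+d(\pi,\pi)]\Gamma_0(k)$. This vanishes, because $d$ is odd and $\Gamma_0$ is even under $k_x\leftrightarrow k_y$. The six remaining contractions give

$$\langle Y_0Y_n\rangle_0=\frac{T^3}{8L^2}\sum_{k_1,k_2}(d_1+d_2+d_3)^2\,\Gamma_n(k_1)\Gamma_n(k_2)\Gamma_n(k_3).$$

Finally, $\langle Y_oY_e\rangle_0=\frac L2\sum_{n\text{ odd}}\langle Y_0Y_n\rangle_0$. Equation (C1) thus has the form stated in Theorem 2, with

$$K_L=-\frac1{8L^4}\sum_{n\text{ odd}}\sum_{k_1,k_2}(d_1+d_2+d_3)^2\prod_{j=1}^3\Gamma_n(k_j).$$

For odd $n$ each $\Gamma_n$ is negative. Letting $L\to\infty$ and summing the geometric series over odd $n$ of both signs gives Eq. (4). ∎

## Appendix D: Derivation of Long Range Order

This Appendix proves Theorem 3. The energy couples only nearest neighbors and is invariant under reflection in lattice planes, with the angles unchanged. The torus measure $\mathbb P$ is therefore reflection positive, and the *chessboard estimate* [16] holds in the following form.

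Tile the torus by translates of a rectangular block with corners on lattice sites and volume $v$, using an even number of blocks in each direction. For an event $\mathcal E$ in one block, let $\mathcal E^*$ be the event that $\mathcal E$ and all its images under repeated reflection in block faces occur. Put $z(\mathcal E)=\mathbb P(\mathcal E^*)^{v/N}$. Then events in distinct blocks satisfy

$$\mathbb P\Big(\bigcap_j\mathcal E_j\Big)\le\prod_jz(\mathcal E_j).$$

Take $B=\lceil1/T\rceil$, and let $L$ be a large multiple of $2B$. Two kinds of event are needed.

*Defects.* Call a unit cube a defect if it is not within $\delta$ of any pattern. By compactness, $h\ge e_0+\gamma$ on defects for some $\gamma>0$. By continuity there is $\eta>0$ such that $h\le e_0+\gamma/2$ within $\eta$ of a pattern. Equation (3) then gives

$$z(\text{defect})\le(\pi/\eta)\,e^{-\gamma/2T}.$$

*Plates.* Call a $B\times B\times1$ block, of any orientation, a wrong plate if it is within $\delta$ of one of the 18 patterns $\omega$ that are not G-type. Every pattern is invariant under reflection in every lattice plane. For a given $\omega$, the event $\mathcal E^*$ thus says that the whole torus is within $\delta$ of $\omega$. By Theorem 2, for small $T$ and large $L$,

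$$z\le(Z_\omega/Z_G)^{B^2/N}\le e^{-KTB^2/2}\le e^{-K/2T}.$$

*Boxes.* Tile the torus by cubic boxes of side $B$. A box is *good* if it is within $\delta$ of a single G-type pattern, and *bad* otherwise. A G-type pattern is fixed by its value at one site, so adjacent good boxes carry the same pattern.

Every bad box contains a defect or a wrong plate. To see this, suppose it has no defect. Round its angles to the nearest pattern values and extend the result by reflection to a torus of side $2B$. By Eq. (3) this is a ground state. Some unit cube in the box is not G-type, for otherwise the box would be good. By Theorem 1 every ground state has period two in two directions, so that cube extends to a wrong plate across the box.

Among $n$ bad boxes, at least $n/4$ contain such a block of the same shape: a unit cube, or a plate with one of the three orientations. Sum over the shape, the subset of boxes, the positions and the patterns, and apply the chessboard estimate. The result is

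$$\mathbb P(n\text{ given boxes are bad})\le\rho^n,\qquad\rho=8\Big[\frac{\pi B^3}\eta e^{-\gamma/2T}+18Be^{-K/2T}\Big]^{1/4}.\tag{D1}$$

This $\rho$ is exponentially small in $1/T$.

*Part (a).* Let $\mu$ be a local limit of the torus measures. It is a Gibbs state, is invariant under permutations of the axes, and obeys Eq. (D1).

Now apply the Peierls argument, joining good boxes through faces and bad boxes through faces, edges or corners. A box outside every infinite good cluster is either bad or enclosed by a connected set of bad boxes. The number of such sets with $n$ boxes grows at most exponentially in $n$, so this event has probability $O(\rho)$. Two distinct infinite good clusters would be separated by an infinite connected bad set, which has probability zero.

Let $I_g$ be the event that there is an infinite good cluster with pattern $g$. These six events are tail events and are almost surely disjoint. Permutations of the axes act transitively on them, so each has probability $\frac16-O(\rho)$. Conditioning a Gibbs state on a tail event gives a Gibbs state [17]. In $\mu(\,\cdot\,|I_g)$ any given box is within $\delta$ of $g$ with probability $1-O(\rho)$. This proves (a).

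*Part (b).* Let $n_0=(L/B)^3$ and $a=e^2\rho$. By Eq. (D1), the torus probability that at least $an_0$ boxes are bad is at most $(e\rho/a)^{an_0}=e^{-an_0}$.

The marginal of any Gibbs state on a cube of $L^3$ sites has density at most $e^{O(L^2/T)}$ with respect to the torus measure, because only boundary bonds differ. At fixed $T$ the product of these two bounds is summable over $L$. The boxes at the boundary form a vanishing fraction. By the Borel-Cantelli lemma, the upper density of bad boxes is almost surely at most $e^2\rho$. ∎

## Appendix E: Ground States with Holes

This Appendix proves Theorem 4.

*Part (a).* At $x=1/4$ the number of hole slots equals the number of electrons, and the value $-\beta$ is the lowest in the list. The rearrangement of Appendix A now pairs every $p(\alpha_k)$ with a hole slot, and $m(\alpha_k)$ with $q(\alpha_k)$. Since $m(\alpha)q(\alpha)=p(\alpha)^2-\frac34$,

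$$H\ge\sum_{\text{electrons}}\Big[2p_k^2-2\beta p_k-\tfrac32-A\tau(p_k)\Big],\qquad p_k=p(\alpha_k).$$

For $\beta\ge2$ the bracket is strictly decreasing on $[\frac12,1]$. Hence $H\ge Ne_1$.

Equality requires every electron to have $\alpha=0$, with holes at both ends of its long axis. These bonds use up all the hole slots. Holes therefore alternate with electrons along every line that contains a hole, so the hole set has period two. The two holes in a cell cannot be adjacent. Nor can they lie on a face diagonal, since an electron would then have holes along two axes. They lie on a body diagonal, and this arrangement attains the bound.

*Part (b).* Let $E_n$ be the least energy of the $2\times2\times2$ torus with $n$ holes. Then $E_0=8e_0$ and $E_2=8e_1=3-12\beta-6A$. Put $\ell_n=E_0+\frac n2(E_2-E_0)$. I show that $E_n>\ell_n$ for $n\ne0,2$. The hypotheses imply $\beta>1+24A>11$.

Let $n\ge3$. The positive elongations of an electron sum to at most 1, so its bonds to holes contribute at least $-2\beta$. Bonds between electrons contribute at least $-\frac32$ per electron, and bonds between holes are positive. Thus $E_n\ge-5(2\beta+\frac32+A)$. Since $e_0\ge-\frac32-A$, one has $\ell_n\le\ell_3\le\frac{21}2-18\beta-5A$. The difference is at least $8\beta-18>0$.

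Let $n=1$. Each of the twelve cube edges is counted twice in the energy. Suppose one of the three neighbors of the hole is rotated by an angle $\chi$ from the state whose long axis points at the hole. Relative to $\chi=0$, the energy changes by at least

$$(2\beta-2)(1-\cos\chi)-2\sqrt3\,|\sin\chi|\ \ge\ (\beta-1)\sin^2\chi-2\sqrt3\,|\sin\chi|\ \ge\ -\frac3{\beta-1}.$$

With all three at $\chi=0$ the energy is $-6\beta-3A+E_*$, where

$$E_*=\sum_a\big[\eta_ac_a-A\tau(c_a)\big]-A\cos3\varphi_O,\qquad\eta_a=1+2c_O^a .$$

Here $O$ is the corner opposite the hole, and $c_a$ is the elongation along $a$ of its neighbor in the direction $a$. The $\eta_a$ sum to 3 and their squares sum to 9. The smallest is $-y$ with $0\le y\le1$, and the other two are nonnegative.

Equation (2) gives three bounds:

- For $\eta\ge0$, $\ \eta c-A\tau(c)\ge-A-\frac\eta2-\frac{\eta^2}{24A}$. This is immediate for $c\ge-\frac12$, and follows from $4(1-c)\ge6$ otherwise.
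- For $\eta=-y$, $\ \eta c-A\tau(c)\ge-A-y$.
- At the corner $O$, $\ -A\cos3\varphi_O\ge-A+\frac32Ay^2$.

Adding them,

$$E_*\ge-4A-\frac32-\frac3{8A}-\frac32y+\frac32Ay^2\ge-4A-\frac32-\frac3{4A}.$$

On the other hand, with $f$ as in Appendix A,

$$e_0\le f\Big(-\frac12+\frac1{8A}\Big)=-A-\frac34-\frac9{32A}+\frac5{128A^2}.$$

Since $\ell_1=4e_0+\frac32-6\beta-3A$, it follows that

$$E_1-\ell_1\ge\frac{12A-5}{32A^2}-\frac9{\beta-1}>0 .$$

The mean number of holes per unit cube is $8x$, and $\ell_n$ is linear in $n$. Equation (3) therefore gives $H\ge N[(1-4x)e_0+4xe_1]$. Adjacent slabs of the two crystals attain this up to $O(L^2)$.

By compactness, any cube that is not within $\delta$ of an undoped pattern or of the polaron crystal exceeds its bound $\ell_n/8$ by a fixed amount. A ground state can thus contain only $O(L^2)$ such cubes. Counting holes gives the two fractions. ∎
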